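# Optimal and Exponential Convergence of Isogeometric Analysis on Singular Multipatch Domains in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor-product splines on a planar polar patch converge at the optimal rate near a corner if the knots are graded toward the collapsed edge. Two obstacles stand in the way of a general theory. Error estimates exist for only a few singular parameterizations, and the anisotropic regularity that graded meshes exploit in three dimensions is known mainly for straight polyhedra and constant coefficients.

We address both, for every coercive second-order system with piecewise analytic data and mixed boundary conditions on a Lipschitz multipatch domain in $\mathbb R^d$. The patches may collapse to any order. In place of a lower bound on the Jacobian, the main hypothesis is a lower bound on the *scaled* Jacobian, and we show that it cannot be dropped. We prove anisotropic weighted analytic regularity of the solution and an error estimate for all degrees and all knot vectors.

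With $N$ unknowns, graded splines of degree $p$ attain the optimal rate $N^{-p/d}$, and sparse tensor products attain $N^{-p+\varepsilon}$. On every curved polytope, polar patches with geometric knots give the exponential rate $\exp(-bN^{1/(2d-1)})$, for $C^0$ elements as well as for maximally smooth splines.

**Keywords:** Isogeometric analysis, Singular parameterizations, Graded meshes, Curved polyhedra, Analytic regularity, Exponential convergence

## 1. Introduction

Isogeometric analysis (IGA) [18] discretizes a partial differential equation with the tensor-product splines that describe its domain. Corners, edges, material interfaces and changes of boundary condition make the solution singular, so that uniform refinement loses the benefit of a high degree. Graded knot vectors are a classical remedy [21].

Apel and Zilk [5] combined grading with a polar parameterization, which collapses one side of the parametric square into a corner. The refinement is then local, although the mesh remains a tensor product. They proved optimal convergence for the Poisson equation on one such planar patch, for solutions in weighted Sobolev spaces. They noted the absence of a general theory for singular parameterizations, and they left complex domains, multipatch geometries and other equations open.

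The first difficulty in going further concerns approximation. The standard estimates [11] require a Jacobian that is bounded away from zero. Without this bound, some basis functions may leave $H^1$ [30]. Beyond polar patches, there are upper bounds for singularly parameterized triangles [28] and lower bounds on self-similar meshes [29]. Recent work constructs spline complexes on disks and tori [12, 25].

The second difficulty concerns regularity. In the plane, weighted analytic regularity and the rate $\exp(-bN^{1/3})$ are due to Babuška and Guo [6]. In three dimensions, optimal meshes are stretched along the edges, so one must know that the solution is smoother along an edge than across it.

For the Laplacian on straight polyhedra, such estimates yield optimal algebraic rates [4, 9]. Their analytic version was proved by Costabel, Dauge and Nicaise [14] for straight polyhedra and constant coefficients. It underlies the proofs [26, 27] of the rate $\exp(-bN^{1/5})$ put forward in [7]. For curvilinear polyhedral domains with interfaces in any dimension, isotropic estimates are available [8], but these do not justify stretched elements. To our knowledge, neither optimal rates for all degrees nor exponential convergence have been established for general curved polyhedra with variable, discontinuous coefficients, or for general polytopes in dimension $d\ge4$.

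We treat both difficulties in every dimension, without computing any singular function. Theorem 3.4 gives anisotropic analytic regularity. Theorem 3.5 bounds the Galerkin error by an explicit functional of the univariate knot vectors, and the algebraic and exponential rates follow from it.

The key observation is that a multipatch domain carries a commutative group of bi-Lipschitz dilations. They preserve every face, edge and vertex, and act transitively on each patch. The solution depends analytically on the dilation parameter, and this dependence is the anisotropic regularity we need. Obtaining analyticity from an auxiliary parameter is an idea from dilation analyticity [2] and from the parameter trick of Angenent [3].

Our other tools are higher integrability in the sense of Meyers [23], Lipschitz truncation [1], and collapsed coordinates of Duffy type [16]. Tensor meshes refined toward all faces of a cuboid also appear in [10]. Sparse approximation of singular functions on cubes and unions of cubes was studied in [13, 15].

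Section 2 provides a univariate quasi-interpolant. Section 3 describes the parameterizations, the model problem and the meshes, and states the results. Sections 4 and 5 contain the proofs, Section 6 gives a counterexample, and Section 7 concludes.

Throughout, $c$ and $C$ denote positive constants that may depend on the geometry and the data, but not on the knots or on the degree unless the degree is declared fixed. We write $a\sim b$ if $cb\le a\le Cb$.

## 2. Fundamentals of B-splines and NURBS

Let $p\ge1$, and let $\Xi=\{\xi_1,\dots,\xi_{n+p+1}\}$ be a $p$-open knot vector on $[0,1]$ with interior multiplicities at most $p$. Its B-splines are $B_1,\dots,B_n$. An *element* is a nonempty interval $I=(\xi_k,\xi_{k+1})$, and $\widetilde I=[\xi_{k-p},\xi_{k+p+1}]$ is its *support extension*.

Given a fixed polynomial $W$ of degree at most $p$ that is positive on $[0,1]$, we set
$$S(\Xi)=\operatorname{span}\{B_k/W:\ 1\le k\le n\}.$$
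No quasi-uniformity of $\Xi$ is assumed, not even locally. We use a quasi-interpolant of the type introduced in [22].

**Lemma 2.1.** *There is a linear operator $\Pi:C([0,1])\to S(\Xi)$ that uses finitely many point values, preserves constants, and preserves the values at $0$ and $1$. For $t\in I$, $m\in\{0,1\}$ and Lipschitz $f$,*
$$|(\Pi f)^{(m)}(t)|\le C^p\,\|f^{(m)}\|_{L^\infty(\widetilde I)}. \tag{2.1}$$
*If $f|_{\widetilde I}$ extends holomorphically to the disc $D=\{|z-t|<R\}$, where $2|\widetilde I|\le R\le1$, then*
$$|(f-\Pi f)^{(m)}(t)|\le \big(C|\widetilde I|/R\big)^p\,\sup_D|f^{(m)}|. \tag{2.2}$$
*The constant $C$ depends only on $W$.*

*Proof.* First let $W=1$, and put $J_k=[\xi_{k+1},\xi_{k+p}]$. If $J_k$ is a point, let $\gamma_k(f)$ be the value of $f$ there. Otherwise, interpolate $f$ at the $p+1$ Chebyshev points of $J_k$, and let $\gamma_k(f)$ be the blossom of the interpolant at $(\xi_{k+1},\dots,\xi_{k+p})$. This blossom value is a convex combination of the Bernstein coefficients on $J_k$. Hence
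$$|\gamma_k(f)|\le C^p\|f\|_{L^\infty(J_k)}.$$

Define $\Pi_0f=\sum_k\gamma_k(f)B_k$. The B-spline coefficients of a polynomial are its blossom values, so $\Pi_0$ reproduces polynomials of degree $p$. It preserves the end values because $J_1=\{0\}$ and $J_n=\{1\}$. The partition of unity gives (2.1) for $m=0$.

The B-spline coefficients of $(\Pi_0f)'$ are
$$p\,\frac{\gamma_k(f)-\gamma_{k-1}(f)}{\xi_{k+p}-\xi_k}.$$
The numerator vanishes for constants and involves only values in $[\xi_k,\xi_{k+p}]$. This gives (2.1) for $m=1$.

For (2.2), subtract the Taylor polynomial of degree $p$ at $t$. On $\widetilde I$, the $m$-th derivative of the remainder is at most $2(|\widetilde I|/R)^p\sup_D|f^{(m)}|$. Now apply (2.1).

For general $W$, set $\Pi f=W^{-1}\Pi_0(Wf)$. Constants are preserved since $\deg W\le p$. When $m=1$, we may therefore assume $f(t)=0$, so that $|f|\le\sup|f'|$. Both estimates then follow from the product rule. ∎

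## 3. Main concepts and results

### 3.1. Singular multipatch parameterizations

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $\widehat\Omega=(0,1)^d$. A *facet* is a closed $(d-1)$-dimensional face of the cube. We consider finitely many patch maps $F:[0,1]^d\to\overline\Omega$, each real analytic on the closed cube and injective on $\widehat\Omega$. We assume the following.

**(P.1)** On each patch, $|\partial_jF|\sim\lambda_j$ for $j=1,\dots,d$. Here $\lambda_j$ is a nonempty finite sum of monomials in $\zeta_1,1-\zeta_1,\dots,\zeta_d,1-\zeta_d$.

**(P.2)** The scaled Jacobian is bounded below:
$$|\det DF|\ge c\,|\partial_1F|\cdots|\partial_dF|.$$

**(P.3)** The sets $F(\widehat\Omega)$ are disjoint subsets of $\Omega$, and their closures cover $\overline\Omega$. The patches match in the following sense.

- Each coordinate direction of each patch carries a *label*, and the $d$ labels of a patch are distinct.
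- Certain pairs of facets are *glued*. Glued facets carry the same $d-1$ labels, and the two maps agree at points with the same labelled coordinates.
- There is a closed set $Z\subset\overline\Omega$ with $\mathcal H^{d-1}(Z)=0$, outside which a point has several preimages only through these gluings.

**Definition 3.1.** A multipatch parameterization satisfying (P.1)–(P.3) is called *admissible*.

Directions with the same label will carry the same univariate space. Thus (P.3) describes a conforming geometry in which the $d$ knot vectors of a patch can be chosen independently. Vertices and edges may have any valence.

The functions $\lambda_j$ may vanish to any order on the boundary of the cube. By (P.1) and (P.2), the matrix $DF\operatorname{diag}(\lambda_j)^{-1}$ and its inverse are bounded. With $\widehat v=v\circ F$, this gives
$$|\nabla v|\circ F\sim\max_j\lambda_j^{-1}|\partial_j\widehat v|,\qquad dx\sim\lambda_1\cdots\lambda_d\,d\zeta. \tag{3.1}$$

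**Example 3.2.** The following maps satisfy (P.1) and (P.2).

- Regular patches, with $\lambda_j=1$.
- The polar patches $\zeta_1\gamma(\zeta_2)$ of [5], split at the knots of $\gamma$, with $\lambda=(1,\zeta_1)$.
- Cylindrical and spherical patches, with $\lambda=(1,\zeta_1,1)$ and $\lambda=(1,\zeta_1,\zeta_1\zeta_2)$.
- Cusps $(\zeta_1,\zeta_1^k\zeta_2)$, which occur between tangent interfaces, with $\lambda=(1,\zeta_1^k)$.
- The map $(\zeta_1^2+\frac12\zeta_1\zeta_2^2,\ \zeta_2^2+\frac12\zeta_1^2\zeta_2)$, a model of the degenerate patches of Reif [24], with $\lambda=(\zeta_1+\zeta_2^2,\ \zeta_2+\zeta_1^2)$.

### 3.2. Polar parameterizations of curved polytopes

**Definition 3.3.** The domain $\Omega$ is a *curved polytope* if $\overline\Omega$ is a finite union of curved simplices $T(\Delta)$ with the following properties. Each $T$ is a real analytic diffeomorphism of the closed reference simplex $\Delta$ onto its image. Two simplices are disjoint or meet in a common face, on which their barycentric coordinates agree.

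This includes all Lipschitz polytopes, convex or not. The barycentric coordinates combine to Lipschitz hat functions $\theta_v$ on $\overline\Omega$, one for each vertex $v$.

Take a simplex and an ordering $v_0,\dots,v_d$ of its vertices. Let $b_k\in\Delta$ be the barycenter of the first $k+1$ of them. The associated *polar patch* is
$$F(\zeta)=T\Big(b_0+\sum_{k=1}^d\pi_k(\zeta)\,(b_k-b_{k-1})\Big),\qquad \pi_k=\zeta_1\cdots\zeta_k. \tag{3.2}$$
These patches parameterize the barycentric subdivision. Differentiation gives (P.1) and (P.2) with $\lambda_j=\pi_{j-1}$, where $\pi_0=1$.

To verify (P.3), give direction $j$ the label $j$. The facet $\zeta_j=1$ is glued to that of the patch in which $v_{j-1}$ and $v_j$ are exchanged. The facet $\zeta_d=0$ is glued to a patch of the neighboring simplex or lies in $\partial\Omega$. The facets $\zeta_j=0$, $j<d$, collapse to dimension at most $d-2$.

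With $\pi_{d+1}=0$, the barycentric coordinates on the patch are
$$\theta_{v_j}=\sum_{k\ge j}\frac{\pi_k-\pi_{k+1}}{k+1}=\pi_j\,e_j(\zeta), \tag{3.3}$$
where $e_j$ is a polynomial with values in $[\frac1{d+1},1]$ on the cube. In particular, $\theta_{v_0}\ge\dots\ge\theta_{v_d}$.

We treat two settings in parallel. In each, a weight $\varrho_i$ marks the ends toward which direction $i$ will be graded.

| Setting | Patches | $\varrho_i(t)$ | $\kappa_i$ |
|---|---|---|---|
| (I) | any admissible family of rational maps whose denominators do not vanish on the closed cube | $t(1-t)$ | $1$ |
| (II) | the polar patches (3.2) of a curved polytope | $t$ for $i<d$, and $1$ for $i=d$ | $d+1-i$ |

In setting (II), the grading is directed only toward collapsed facets, as in [5]. On each patch we define
$$\omega(\zeta)=\prod_{i=1}^d\lambda_i(\zeta)\varrho_i(\zeta_i),\qquad \mathcal P(\zeta,r)=\{z\in\mathbb C^d:\ |z_i-\zeta_i|<r\varrho_i(\zeta_i)\text{ for all }i\}.$$
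We also regard $\omega$ as a function on the open physical patches.

The functions $\lambda_i,\varrho_i,\omega$ vary by bounded factors on $\mathcal P(\zeta,\frac12)\cap\widehat\Omega$, and the image of this box has volume $\sim\omega(\zeta)$. Moreover,
$$\omega\le C\varrho_i^{\kappa_i},\qquad \omega\le C\lambda_i\varrho_i,\qquad \int_\Omega\omega^{\varepsilon-1}\,dx<\infty\quad(\varepsilon>0). \tag{3.4}$$
The last bound holds because $dx\sim\omega\prod_id\zeta_i/\varrho_i$ and $\omega\le C\prod_i\varrho_i$.

### 3.3. Model problem and regularity properties

Let $\Gamma_D\subset\partial\Omega$ be a possibly empty union of images of facets. In setting (II) we mean facets of the simplices. We require
$$\mathcal H^{d-1}(\Gamma_D\cap B(x,R))\ge cR^{d-1}\qquad(x\in\Gamma_D,\ 0<R\le1). \tag{3.5}$$
This is automatic in setting (II), and whenever $\Gamma_D=\partial\Omega$.

Put $V=\{v\in H^1(\Omega)^\ell:\ v=0\text{ on }\Gamma_D\}$ and $\mathcal Dv=(v,\nabla v)$. We seek $u\in V$ with
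$$a(u,v):=\int_\Omega A\,\mathcal Du\cdot\mathcal Dv\,dx=\int_\Omega f\cdot\mathcal Dv\,dx\qquad\forall v\in V. \tag{3.6}$$
The real matrix field $A$ and vector field $f$ satisfy two assumptions.

**(D.1)** The form is coercive: $a(v,v)\ge c\|v\|_{H^1(\Omega)}^2$ for all $v\in V$.

**(D.2)** The pull-backs of $A$ and $f$ extend analytically to each closed cube in setting (I), and to each closed reference simplex in setting (II).

Symmetry is not required, and the data may jump between cells. Transmission problems and linear elasticity of composite materials are included.

We use one known regularity result, the Meyers estimate for systems with mixed boundary conditions [17, 23]. *If $\Omega$ is Lipschitz, (3.5) and (D.1) hold, and $A$ and $f$ are bounded, then $\nabla u\in L^q(\Omega)$ for some $q>2$.* We fix any such $q$ and set
$$\nu_*=\tfrac12-\tfrac1q.$$

**Theorem 3.4 (Anisotropic analytic regularity).** *In setting (I) or (II), let $0<\nu<\nu_*$. There are $r\in(0,\frac12]$ and $C$ with the following property. On every patch and for every $\zeta\in\widehat\Omega$, the function $\widehat u$ extends holomorphically from $\mathcal P(\zeta,r)\cap\widehat\Omega$ to $\mathcal P(\zeta,r)$, and*
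$$\sup_{\mathcal P(\zeta,r)}|\partial_j\widehat u|\le C\,\lambda_j(\zeta)\,\omega(\zeta)^{\nu-1/2},\qquad j=1,\dots,d. \tag{3.7}$$

By Cauchy's inequalities, this yields
$$\Big(\prod_i\varrho_i^{\alpha_i}\Big)|\partial^\alpha\partial_j\widehat u|\le C^{|\alpha|+1}\alpha!\,\lambda_j\,\omega^{\nu-1/2}\qquad\text{for all }\alpha\in\mathbb N_0^d.$$
On a curved polyhedron, $\zeta_1$ measures the distance to a vertex and $\zeta_2$ the angular distance to an edge. A derivative along the edge thus costs only the inverse distance to the vertex.

### 3.4. Graded mesh refinement

We assign a space $S(\Xi)$ of degree $p$ to each label. On a given patch, $\Xi_i$ denotes the knot vector in direction $i$. The isogeometric space is
$$V_h=\Big\{v\in V:\ \widehat v\in\Big(\bigotimes_{i=1}^dS(\Xi_i)\Big)^\ell\text{ on every patch}\Big\},\qquad N=\dim V_h.$$
Let $u_h\in V_h$ be the Galerkin solution of (3.6). For an element $I$ of $\Xi_i$, set $\varrho_I=\max_{\widetilde I}\varrho_i$. We always have $|\widetilde I|\le4\varrho_I$. Two families of knot vectors are of particular interest.

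*Algebraic grading.* Let $\mu\in(0,1]$ and $1/h\in\mathbb N$. A knot vector is *$\mu$-graded* if its breakpoints are $\chi(kh)$, $k=0,\dots,1/h$, for a fixed increasing Lipschitz bijection $\chi$ of $[0,1]$ with $\chi'\le C\varrho_i(\chi)^{1-\mu}$. Then
$$|\widetilde I|\le Cph\,\varrho_I^{1-\mu}. \tag{3.8}$$

For $\varrho_i(t)=t$, the usual choice is $\chi(t)=t^{1/\mu}$. Another is
$$\chi(t)=e^{1-1/t},\qquad \chi'=\chi\,(1-\log\chi)^2. \tag{3.9}$$
This function, which resembles the quadrature substitution of [19], is $\mu$-graded for every $\mu$. For $\varrho_i(t)=t(1-t)$, we use $\frac12\chi(2t)$ on $[0,\frac12]$ and reflect. For $\varrho_i=1$, uniform knots suffice.

*Geometric grading.* Let $0<\sigma\le1$ and $0<\varepsilon<\frac14$, and choose an interior multiplicity $k\in\{1,\dots,p\}$. Divide $\{\varrho_i\ge\varepsilon\}$ into as few intervals as possible, of equal measure at most $\sigma k/(3p)$ with respect to $dt/\varrho_i$. Each remaining end interval forms one element. We denote the resulting knot vector by $\Xi_i(\sigma,\varepsilon)$.

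A support extension contains at most $3p/k$ elements, and $|\varrho_i'|\le1$. Hence every element satisfies
$$|\widetilde I|\le\sigma\varrho_I\qquad\text{or}\qquad\varrho_I<3\varepsilon. \tag{3.10}$$
The univariate space has dimension at most $C\sigma^{-1}p\log(1/\varepsilon)$, and at most $C\sigma^{-1}p$ if $\varrho_i=1$.

### 3.5. Main results

**Theorem 3.5.** *In setting (I) or (II), let $0<\nu<\nu_*$. There is a constant $C$ such that, for all degrees $p$ and all knot vectors as in Section 2,*
$$\|u-u_h\|_{H^1(\Omega)}\le C^p\,\mathcal E,\qquad \mathcal E=\max\ \varrho_I^{\kappa_i\nu}\Big(\frac{|\widetilde I|}{\varrho_I}\Big)^p. \tag{3.11}$$
*The maximum is taken over all patches, all directions $i$ and all elements $I$ of $\Xi_i$.*

**Corollary 3.6 (Optimal algebraic convergence).** *Fix $p$. If each $\Xi_i$ is $\mu_i$-graded with $\mu_i<\kappa_i\nu_*/p$, then*
$$\|u-u_h\|_{H^1(\Omega)}\le Ch^p\le CN^{-p/d}.$$
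*With the grading (3.9), this holds for every problem (3.6) and every degree, without any knowledge of the singularities.*

*Proof.* Choose $\nu<\nu_*$ with $\mu_ip\le\kappa_i\nu$ for all $i$, and insert (3.8) into (3.11). Finally, $N\le Ch^{-d}$. ∎

For a polygon whose smallest singular exponent is $\beta<1$, every $q<2/(1-\beta)$ is allowed. In setting (II), the condition on the radial knots then becomes $\mu_1<\beta/p$, which is the condition found in [5].

**Corollary 3.7 (Exponential convergence).** *Use the knot vectors $\Xi_i(\sigma,e^{-Kp})$, with $\sigma$ sufficiently small and $K$ sufficiently large. There is $b>0$ such that, for all $p$ and every smoothness from $C^0$ to $C^{p-1}$ within the patches,*
$$\|u-u_h\|_{H^1(\Omega)}\le\begin{cases}C\exp\big(-bN^{1/(2d)}\big)&\text{in setting (I)},\\[2pt] C\exp\big(-bN^{1/(2d-1)}\big)&\text{in setting (II)}.\end{cases}$$

*Proof.* By (3.10), $\mathcal E\le\max\{\sigma^p,\ 4^p(3e^{-Kp})^\nu\}$. For small $\sigma$ and large $K$, the error is therefore at most $Ce^{-p}$. Each graded direction has dimension $O(p^2)$. Direction $d$ in setting (II) has dimension $O(p)$. ∎

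For $d=3$, this is the Babuška–Guo rate $\exp(-bN^{1/5})$ on every curved polyhedron. The tensor structure also allows the dimension to be removed from the algebraic rate.

**Theorem 3.8 (Sparse tensor products).** *Fix $p$, $\nu\in(0,\nu_*)$ and a sufficiently small $\sigma>0$. For $n\ge1$ and $0\le l\le n$, set*
$$\Xi_i^l=\Xi_i\big(2^{-l}\sigma,\ \tfrac13\,2^{-np/\nu}\big).$$
*In the definition of $V_h$, replace the tensor product by $\sum_{l_1+\dots+l_d\le n}\bigotimes_iS(\Xi_i^{l_i})$. Then, in both settings,*
$$\|u-u_h\|_{H^1(\Omega)}\le Cn^d2^{-np},\qquad N\le Cn^{2d}2^n.$$
*In particular, the error is $O(N^{-p+\varepsilon})$ for every $\varepsilon\in(0,p)$.*

## 4. Dilations and analytic regularity

### 4.1. Gluing of patchwise functions

We first show that, for functions with bounded gradient, conformity needs to be checked only on glued facets.

**Lemma 4.1.** *On each closed cube, let $\widehat v$ be a Lipschitz function with $|\partial_j\widehat v|\le L\lambda_j$ for all $j$. Suppose that these functions agree on glued facets. Then they are the pull-backs of a function on $\overline\Omega$ with Lipschitz constant at most $CL$.*

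*Proof.* By (P.3) and the compactness of the cubes, the functions define a continuous function $v$ on $\overline\Omega\setminus Z$. By (3.1), $|\nabla v|\le CL$ in the open patches.

Almost every line parallel to a coordinate axis misses $Z$. Almost every such line also meets the images of the facets, which have finite $\mathcal H^{d-1}$-measure, in only finitely many points. Along these lines, $v$ is locally absolutely continuous in $\Omega$. Hence $v\in W^{1,\infty}(\Omega)$.

Since $\Omega$ is a Lipschitz domain, $v$ extends to a $CL$-Lipschitz function on $\overline\Omega$. By continuity, $v\circ F=\widehat v$ on each closed cube. ∎

### 4.2. A group of dilations

In setting (I), let $s$ have one real component for each label. On a patch, write $s_i$ for the component belonging to direction $i$, and define
$$\Phi_s\circ F=F\circ\phi_s,\qquad \phi_s(\zeta)_i=\frac{e^{s_i}\zeta_i}{1-\zeta_i+e^{s_i}\zeta_i}.$$
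For $|s|_\infty\le1$, the map $\phi_s$ changes $\zeta_i$ and $1-\zeta_i$ by bounded factors. It preserves every face of the cube and is compatible with the gluings. By Lemma 4.1, $\Phi_s$ is Lipschitz on $\overline\Omega$. In the coordinates
$$\tau_i=\log\frac{\zeta_i}{1-\zeta_i},$$
it is the translation by $(s_1,\dots,s_d)$.

In setting (II), let $s$ have one component for each vertex. On every simplex, define $\Phi_s$ in barycentric coordinates by
$$\theta_v\circ\Phi_s=\frac{e^{s_v}\theta_v}{\sum_we^{s_w}\theta_w}.$$
These definitions preserve all faces and agree on common faces. For any ordering of the vertices of a simplex, $\Phi_s$ is a translation in the coordinates
$$\tau_i=\log z_i,\qquad z_i=\theta_{v_i}/\theta_{v_0}.$$

In both settings, $\Phi_s^{-1}=\Phi_{-s}$. For $|s|_\infty\le1$, the maps $\Phi_s$ are thus uniformly bi-Lipschitz homeomorphisms of $\overline\Omega$ that preserve $\Gamma_D$. Consequently, $v\mapsto v\circ\Phi_s$ is an automorphism of $V$.

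By a *cell* we mean an open patch in setting (I) and an open simplex in setting (II). On each cell, every translation in $\tau$ is realized by some $s$.

**Lemma 4.2.** *On every cell $G$, the derivatives $\partial_\tau^\alpha u$, regarded as functions of $x$, satisfy*
$$\|\partial_\tau^\alpha u\|_{H^1(G)}\le C^{|\alpha|+1}\alpha!\qquad\text{for all }\alpha\in\mathbb N_0^d. \tag{4.1}$$

*Proof.* We claim that the functions
$$s\mapsto D\Phi_s(x),\qquad s\mapsto A(\Phi_sx),\qquad s\mapsto f(\Phi_sx) \tag{4.2}$$
extend holomorphically to a complex neighborhood of $s=0$, with the neighborhood and the bounds independent of $x\in G$.

In setting (II), this follows from analyticity on the closed simplices. In setting (I), we have
$$\phi_s(\zeta)_i-\zeta_i=\varrho_i(\zeta_i)\,\frac{e^{s_i}-1}{1+\zeta_i(e^{s_i}-1)}.$$
Hence $\phi_s(\zeta)\in\mathcal P(\zeta,r)$ for any prescribed $r>0$ once the complex parameter $s$ is small. The claim for $A$ and $f$ follows from (D.2).

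The numerator of the rational function $\partial_jF$ is a polynomial of fixed degree. By scaling and norm equivalence, its supremum on $\mathcal P(\zeta,\frac12)$ is bounded by $C$ times its supremum over the real points of this polydisc. Therefore $|\partial_jF(\phi_s\zeta)|\le C\lambda_j(\zeta)$. With $\Lambda=\operatorname{diag}(\lambda_j(\zeta))$, and because $D\phi_s$ is diagonal,
$$D\Phi_s(F(\zeta))=\big[DF(\phi_s\zeta)\Lambda^{-1}\big]\;D\phi_s(\zeta)\;\big[DF(\zeta)\Lambda^{-1}\big]^{-1}.$$
All three factors are bounded, the last by (P.2). This proves the claim.

By Cauchy's inequalities, the Taylor series of (4.2) converge in $L^\infty(\Omega)$. Since $D\Phi_0$ is the identity, the same holds for $(D\Phi_s)^{-1}$ near $s=0$.

For real $s$, put $U_s=u\circ\Phi_s$ and $\mathcal D_sv=(v,\nabla v\,(D\Phi_s)^{-1})$. Testing (3.6) with $v\circ\Phi_{-s}$ and changing variables gives
$$\int_\Omega(A\circ\Phi_s)\,\mathcal D_sU_s\cdot\mathcal D_sv\,\det D\Phi_s\,dx=\int_\Omega(f\circ\Phi_s)\cdot\mathcal D_sv\,\det D\Phi_s\,dx\qquad\forall v\in V.$$
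On the complexification of $V$, the operator and the right-hand side depend holomorphically on $s$. The operator is invertible at $s=0$ by (D.1), hence also nearby. So $s\mapsto U_s$ extends to a holomorphic function with values in $H^1(\Omega)^\ell$, and
$$\big\|\partial_s^\alpha U_s|_{s=0}\big\|_{H^1(\Omega)}\le C^{|\alpha|+1}\alpha!.$$
On a cell, $U_s$ is a translate of $u$ in the variable $\tau$. Suitable derivatives with respect to $s$ are therefore the distributional derivatives $\partial_\tau^\alpha u$. ∎

### 4.3. Holomorphic extension

**Lemma 4.3.** *There is $r_0\in(0,\frac12]$ such that, for every $\zeta\in\widehat\Omega$, the function $\widehat u$ extends holomorphically to $\mathcal P(\zeta,r_0)$, with $|\widehat u|\le C\omega(\zeta)^{-1/2}$ there.*

*Proof. Setting (I).* We have $dx\sim\omega\,d\tau$, and $\omega$ varies by a bounded factor on unit cubes in $\tau$. Sobolev's embedding on these cubes turns (4.1) into
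$$|\partial_\tau^\alpha u|\le C^{|\alpha|+1}\alpha!\,\omega^{-1/2}.$$
Thus the Taylor series in $\tau$ extends $u$ to a polydisc of fixed radius, with bound $C\omega^{-1/2}$. For small $r_0$, the change of variables maps $\mathcal P(\zeta,r_0)$ into that polydisc.

*Setting (II).* The same argument shows that $u$ is analytic in each open simplex. It remains to obtain a radius that does not shrink as $\zeta_d\to0$.

Let $z^0$ be the $z$-coordinates of $F(\zeta)$ for the ordering that defines the patch. By (3.3), $1\ge z_1^0\ge\dots\ge z_d^0>0$ and $z_i^0\sim\pi_i(\zeta)$. We rescale by
$$y_i=z_i/z_i^0\quad(i<d),\qquad y_d=z_d/z_{d-1}^0.$$
The point $z^0$ becomes $y^0=(1,\dots,1,y_d^0)$ with $0<y_d^0\le1$. Put $Y=(\frac12,2)^{d-1}$. On $Y\times(0,2)$ we have $dx\sim\omega(\zeta)\,dy$.

In the variable $z$, the function $u$ solves a linear second-order system whose coefficients and right-hand side are analytic on $[0,2]^d$. Coercivity implies the Legendre–Hadamard condition, so the matrix multiplying $\partial_{z_d}^2u$ is invertible there. We multiply the system by its inverse and by $(z_{d-1}^0)^2$. Since $z_{d-1}^0/z_i^0\le1$ for $i<d$, we obtain
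$$\partial_{y_d}^2u=\sum_{|\alpha|\le2,\ \alpha_d\le1}c_\alpha\,\partial_y^\alpha u+g. \tag{4.3}$$
Here $c_\alpha$ and $g$ are holomorphic and bounded on a fixed complex neighborhood of $\overline Y\times[0,2]$, uniformly in $\zeta$.

Next we find good Cauchy data. The operators $X^\alpha=\prod_{i<d}(y_i\partial_{y_i})^{\alpha_i}$ are $\tau$-derivatives and commute with $\partial_{y_d}$. By (4.1), for a sufficiently large constant $C_1$, the function
$$H(t)=\sum_{\alpha\in\mathbb N_0^{d-1}}\frac{\|X^\alpha u(\cdot,t)\|_{L^2(Y)}+\|X^\alpha\partial_{y_d}u(\cdot,t)\|_{L^2(Y)}}{C_1^{|\alpha|}\,\alpha!}$$
satisfies $\int_0^2H\,dt\le C\omega(\zeta)^{-1/2}$. Whenever $H(t)$ is finite, Sobolev's embedding and Taylor expansion extend $u(\cdot,t)$ and $\partial_{y_d}u(\cdot,t)$ to a fixed complex polydisc about $(1,\dots,1)$, with bound $CH(t)$.

We now use the linear Cauchy–Kovalevskaya theorem, in the form given by the method of majorants [20, Chapter 3]. Suppose that, on a polydisc of radius $R$, the $c_\alpha$ are holomorphic and bounded by $K$, while $g$ and the Cauchy data are holomorphic and bounded by $M$. Then the unique power series solution of (4.3) converges on a concentric polydisc of radius $R'$ and is bounded by $C'M$. For a given size of the system, $R'$ and $C'$ depend only on $R$, $K$ and $d$.

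In our situation, $R'\le\frac12$ can thus be chosen independently of $\zeta$ and $t$. By the integral bound, there is $t\in(y_d^0,y_d^0+R'/2)$ with $H(t)\le C\omega(\zeta)^{-1/2}$. Since $u$ is analytic for $y_d>0$, it coincides with the power series solution centered at $(1,\dots,1,t)$. Hence $u$ extends to the polydisc of radius $R'/2$ about $y^0$, with the required bound.

Finally, (3.3) shows that $|y-y^0|\le Cr_0$ on $\mathcal P(\zeta,r_0)$ when $r_0$ is small. This completes the proof. ∎

### 4.4. Proof of Theorem 3.4

Lemma 4.3 provides the correct radius but a crude bound. We improve the bound with a standard interpolation inequality.

**Lemma 4.4.** *Let $G$ be holomorphic on the unit polydisc, with $|G|\le M$ and $\|G\|_{L^2((0,1/2)^d)}\le m$. For every $\varepsilon\in(0,1)$,*
$$|G|\le C_\varepsilon\,m^{1-\varepsilon}M^\varepsilon$$
*on a polydisc about $0$ whose radius depends only on $\varepsilon$ and $d$.*

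*Proof.* Expand $G=\sum_\alpha G_\alpha L_\alpha$ in the orthonormal Legendre polynomials of $(0,\frac12)^d$. Clearly $|G_\alpha|\le m$.

On this cube, the homogeneous part of degree $k$ of the Taylor series of $G$ is bounded by $2^{-k}M$. Since $L_\alpha$ is orthogonal to all polynomials of total degree less than $|\alpha|$, we also have $|G_\alpha|\le2^{1-|\alpha|}M$. Hence
$$|G_\alpha|\le2\,m^{1-\varepsilon}M^\varepsilon\,2^{-\varepsilon|\alpha|}.$$
On a sufficiently small complex neighborhood of $[0,\frac12]^d$, we have $|L_\alpha|\le C_\varepsilon2^{\varepsilon|\alpha|/2}$. Summation gives the assertion. ∎

*Proof of Theorem 3.4.* We apply Lemma 4.4 to $G=\partial_j\widehat u/\lambda_j(\zeta)$ on $\mathcal P(\zeta,r_0/2)$, rescaled to the unit polydisc. We reflect coordinates so that $(0,\frac12)^d$ corresponds to a box inside $\widehat\Omega$.

By Lemma 4.3, Cauchy's inequality and (3.4), we may take $M=C\omega(\zeta)^{-3/2}$. The image of the real box has volume $\sim\omega(\zeta)$. By (3.1), Hölder's inequality and $\nabla u\in L^q(\Omega)$, we may therefore take $m=C\omega(\zeta)^{-1/q}$. On a smaller polydisc, this yields
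$$|G|\le C_\varepsilon\,\omega(\zeta)^{-(1-\varepsilon)/q-3\varepsilon/2}.$$
For small $\varepsilon$, the exponent exceeds $\nu-\frac12$. Since $\omega$ is bounded, (3.7) follows. ∎

## 5. Proof of Theorems 3.5 and 3.8

Fix $\nu<\nu_1<\nu_*$. Let $r$ be the radius given by Theorem 3.4 for the exponent $\nu_1$, and set $\eta=r/4$.

It suffices to construct $v\in V_h$ for which $\|\nabla(u-v)\|_{L^2(\Omega)}$ obeys the asserted bound. Indeed, the full norm is then controlled by Friedrichs' inequality if $\Gamma_D\ne\emptyset$, and by Poincaré's inequality after adding a constant otherwise. Céa's lemma transfers the bound to $u_h$.

### 5.1. Lipschitz truncation

The solution of a system may be unbounded, so we cannot apply the quasi-interpolant to $u$ directly. We first change $u$ where $\omega$ is small.

**Lemma 5.1.** *For every $\delta\in(0,1)$, there is a function $u_\delta\in V$ with Lipschitz constant at most $C\delta^{\nu_1-1/2}$ such that $u_\delta=u$ wherever $\omega\ge\delta$.*

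*Proof.* Define the maximal function
$$\mathcal Mg(x)=\sup_{R>0}R^{-d}\int_{\Omega\cap B(x,R)}|g|.$$
Our first aim is the pointwise bound
$$\mathcal M(\nabla u)\le C\omega^{\nu_1-1/2}\qquad\text{on the open patches}. \tag{5.1}$$

Choose $\nu_2\in(\nu_1,\nu_*)$ and put $g=\omega^{\nu_2-1/2}$. Theorem 3.4 gives $|\nabla u|\le Cg$. Let $1/q_1=\frac12-\nu_1$. By (3.4), $g\in L^{q_1}(\Omega)$, and therefore $\mathcal Mg\in L^{q_1}(\Omega)$.

For each $x$, we shall find a set of measure at least $c\,\omega(x)$ on which $\mathcal Mg\ge c\,\mathcal Mg(x)$. Integration over this set gives $\omega(x)\,\mathcal Mg(x)^{q_1}\le C$, which implies (5.1).

In setting (I), we have $g\circ\Phi_s\sim g$ for $|s|_\infty\le1$. The maps $\Phi_s$ are uniformly bi-Lipschitz, so also
$$(\mathcal Mg)\circ\Phi_s\sim\mathcal Mg. \tag{5.2}$$
The orbit $\{\Phi_sx:\ |s|_\infty\le1\}$ has measure $\sim\omega(x)$ and is the required set.

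In setting (II), let $\theta_{(0)}\ge\theta_{(1)}\ge\cdots$ be the hat functions, sorted pointwise by size. They are Lipschitz on $\overline\Omega$, and (3.3) gives
$$\omega\sim\theta_{(d-1)}\prod_{i=1}^{d-1}\theta_{(i)}.$$
Dilations change the $\theta_{(i)}$ by bounded factors, so (5.2) holds again.

Moreover, $g\sim g(x)$ on $\Omega\cap B(x,R_0)$, where $R_0=c\,\theta_{(d-1)}(x)$ and $c$ is small. It follows that $\mathcal Mg(x)\le C\mathcal Mg(x')$ whenever $|x'-x|\le R_0/2$. Indeed, radii $R\le R_0$ contribute at most $Cg(x)\le C\mathcal Mg(x')$, and $B(x,R)\subset B(x',2R)$ for $R>R_0$.

By moving $x$ toward the barycenter of its simplex, we find such a point $x'$ with $\theta_{(d)}(x')\ge cR_0$. Its orbit has measure $\sim\prod_{i=1}^d\theta_{(i)}(x')\ge c\,\omega(x)$. This proves (5.1).

For $x,x'$ in the open patches, we now use the standard inequalities
$$|u(x)-u(x')|\le C|x-x'|\,\big(\mathcal M(\nabla u)(x)+\mathcal M(\nabla u)(x')\big),$$
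$$|u(x)|\le C\operatorname{dist}(x,\Gamma_D)\,\mathcal M(\nabla u)(x)\qquad(\Gamma_D\ne\emptyset).$$
Both follow by summing the $L^1$ Poincaré inequality over dyadic balls in the Lipschitz domain $\Omega$. For the second, take $R=2\operatorname{dist}(x,\Gamma_D)$. By (3.5), $u$ vanishes on a part of $\partial\Omega\cap B(x,R)$ of measure at least $cR^{d-1}$. The $W^{1,1}$ trace inequality then bounds the mean of $u$ over $\Omega\cap B(x,R)$ by $CR\,\mathcal M(\nabla u)(x)$.

By (5.1), the function equal to $u$ on $\{\omega\ge\delta\}$ and to zero on $\Gamma_D$ has Lipschitz constant at most $C\delta^{\nu_1-1/2}$. We extend each component by McShane's theorem. ∎

### 5.2. A conforming approximation

Let $0<\delta\le16^{-d}$ and $\delta_i=\delta^{1/\kappa_i}$, so that $\delta\le\delta_i\le\frac1{16}$. We call a knot vector in direction $i$ *$\delta$-fine* if
$$|\widetilde I|\le\eta\,\varrho_I\qquad\text{whenever }\varrho_I\ge\delta_i. \tag{5.3}$$
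For such an element, $\varrho_i\ge\varrho_I/2$ on $\widetilde I$.

To handle collapses of arbitrary order, we flatten $u_\delta$ near the graded ends. If $\varrho_i(0)=0$, let $\psi_i$ vanish on $[0,2\delta_i]$ and increase linearly to $4\delta_i$ on $[2\delta_i,4\delta_i]$. If $\varrho_i(1)=0$, use the reflected definition near $1$. Elsewhere, let $\psi_i(t)=t$.

Then $\psi_i$ fixes $0$ and $1$, satisfies $|\psi_i'|\le2$, and depends only on the label. With $\psi=(\psi_1,\dots,\psi_d)$ and the operators $\Pi_i$ of Lemma 2.1, we set
$$w=u_\delta\circ F\circ\psi,\qquad \widehat v=(\Pi_1\otimes\dots\otimes\Pi_d)\,w. \tag{5.4}$$

**Lemma 5.2.** *If the knot vectors of a patch are $\delta$-fine, then*
$$|\partial_j\widehat v|\le C^p\,\delta^{\nu_1-1/2}\,\lambda_j,\qquad j=1,\dots,d. \tag{5.5}$$
*If this holds on all patches, then (5.4) defines a function $v\in V_h$.*

*Proof.* Let $\zeta\in\prod_iI_i$ and $\zeta'\in\prod_i\widetilde I_i$. We claim that
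$$\psi_i(\zeta_i')\le4\zeta_i\quad\text{if }\varrho_i(0)=0,\qquad 1-\psi_i(\zeta_i')\le4(1-\zeta_i)\quad\text{if }\varrho_i(1)=0.$$
If $\varrho_{I_i}<\delta_i$, then $\psi_i$ maps all of $\widetilde I_i$ to the nearest graded end, and the claim is immediate. Otherwise (5.3) gives $|\zeta_i'-\zeta_i|\le\varrho_i(\zeta_i)$. The claim then follows from $\psi_i(t)\le2t$ and $1-\psi_i(t)\le2(1-t)$.

In both settings, $\lambda_j$ is a sum of monomials in the distances to the graded ends. Hence $\lambda_j(\psi(\zeta'))\le C\lambda_j(\zeta)$. By Lemma 5.1 and (P.1), on every segment in $\prod_i\widetilde I_i$ parallel to the $j$-th axis, $w$ has Lipschitz constant at most $C\delta^{\nu_1-1/2}\lambda_j(\zeta)$. We apply (2.1) with $m=1$ in direction $j$ and with $m=0$ in the other directions. This gives (5.5).

Both $\Pi_i$ and composition with $\psi_i$ preserve end values. The trace of $\widehat v$ on a facet is therefore obtained by applying the $d-1$ tangential operations to the trace of $u_\delta\circ F$. These operations depend only on the labels. So the traces agree on glued facets and vanish on Dirichlet facets, and Lemma 4.1 yields $v\in V_h$. ∎

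### 5.3. Error estimates

For a large constant $C_0$, we split the open patches into
$$\Omega_C=\{\omega<C_0\delta\},\qquad \Omega_R=\{\omega\ge C_0\delta\}.$$
Assume that all knot vectors are $\delta$-fine.

*Estimates on $\Omega_C$.* Since $\nu_1<\frac12$, we have $\delta^{\nu_1-1/2}\le C\omega^{\nu_1-1/2}$ here. Theorem 3.4, (5.5) and (3.1) give
$$|\nabla(u-v)|\le C^p\omega^{\nu_1-1/2}\le C^p\,\delta^\nu\,\omega^{\nu_1-\nu-1/2}\qquad\text{on }\Omega_C. \tag{5.6}$$

*Estimates on $\Omega_R$.* Let $\zeta\in\prod_iI_i$ with $\omega(\zeta)\ge C_0\delta$. By (3.4), we can fix $C_0$ so large that $\omega\ge\delta$ and $\varrho_i\ge4\delta_i$ throughout $\mathcal P(\zeta,r)\cap\widehat\Omega$. On this box, $\psi$ is the identity and $w=\widehat u$. Furthermore, (5.3) gives
$$2|\widetilde I_i|\le r\varrho_i(\zeta_i).$$
Thus $\widehat v$ near $\zeta$ is computed from values of the holomorphic extension of $\widehat u$ alone.

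Since $\Pi_j$ preserves constants, we can write
$$\partial_j\widehat v(\zeta)=(L_1\otimes\dots\otimes L_d)\,\partial_j\widehat u,$$
where $L_ig=(\Pi_ig)(\zeta_i)$ for $i\ne j$ and $L_jg'=(\Pi_jg)'(\zeta_j)$. We regard $L_i$ as a functional on the bounded holomorphic functions on the $i$-th factor of $\mathcal P(\zeta,r)$. Let $E_i$ denote evaluation at $\zeta_i$. Lemma 2.1 gives
$$\|L_i\|\le C^p,\qquad \|E_i-L_i\|\le C^p\big(|\widetilde I_i|/\varrho_{I_i}\big)^p. \tag{5.7}$$

Applying the functionals one variable at a time shows that the norm of a tensor product is at most the product of the norms. We telescope $\bigotimes_iE_i-\bigotimes_iL_i$ and use (3.7) and (3.1). With the definition of $\mathcal E$ and $\omega\le C\varrho_i^{\kappa_i}$, this gives
$$|\nabla(u-v)|\le C^p\max_i\Big(\frac{|\widetilde I_i|}{\varrho_{I_i}}\Big)^p\omega^{\nu_1-1/2}\le C^p\,\mathcal E\,\omega^{\nu_1-\nu-1/2}\qquad\text{on }\Omega_R. \tag{5.8}$$

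*Proof of Theorem 3.5.* Set $\delta=(\eta^{-p}\mathcal E)^{1/\nu}$. If $\delta>16^{-d}$, then $\eta^{-p}\mathcal E\ge c$, and $v=0$ satisfies the required estimate.

Otherwise, every element with $\varrho_I\ge\delta_i$ satisfies
$$\big(|\widetilde I|/\varrho_I\big)^p\le\mathcal E\,\delta^{-\nu}=\eta^p.$$
All knot vectors are therefore $\delta$-fine. By (5.6) and (5.8),
$$\|\nabla(u-v)\|_{L^2(\Omega)}\le C^p\,\mathcal E\,\Big(\int_\Omega\omega^{2(\nu_1-\nu)-1}\,dx\Big)^{1/2}.$$
The integral is finite by (3.4). ∎

### 5.4. Sparse tensor products

*Proof of Theorem 3.8.* The space $S(\Xi_i^l)$ has dimension at most $Cn2^l$, and the sum has at most $(n+1)^d$ terms. This gives the bound on $N$.

Let $\sigma\le\eta$ and $\delta=2^{-np/\nu}$. Apart from finitely many $n$, which only affect the constant, we have $\delta\le16^{-d}$. By (3.10), all $\Xi_i^l$ are $\delta$-fine. With the corresponding operators $\Pi_i^l$, define
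$$Q_i^0=\Pi_i^0,\qquad Q_i^l=\Pi_i^l-\Pi_i^{l-1}\quad(1\le l\le n),\qquad Q_i^{n+1}=\mathrm{id}-\Pi_i^n.$$
With $w$ from (5.4), set
$$\widehat v=\sum_{l_1+\dots+l_d\le n}\big(Q_1^{l_1}\otimes\dots\otimes Q_d^{l_d}\big)w.$$
This function lies in the sparse space. It is a signed sum of at most $Cn^d$ functions of the form (5.4), so (5.5) holds with an additional factor $Cn^d$.

For $l\ge1$, the functions $Q_i^lg$ vanish at $0$ and $1$. The trace of $\widehat v$ on a facet is thus the $(d-1)$-dimensional sparse approximation of the trace of $w$. As in Lemma 5.2, we obtain $v\in V_h$. As in (5.6), the error on $\Omega_C$ is at most $Cn^d\delta^\nu=Cn^d2^{-np}$ in $L^2$.

The identity is the sum of the operators $\bigotimes_iQ_i^{l_i}$ over all indices in $\{0,\dots,n+1\}^d$. On $\Omega_R$, the error therefore consists of the terms with $l_1+\dots+l_d>n$. By (3.10) and (5.7), the functional associated with $Q_i^l$ has norm at most $C2^{-lp}$. Hence
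$$|\nabla(u-v)|\le Cn^d\,2^{-np}\,\omega^{\nu_1-1/2}\qquad\text{on }\Omega_R.$$
The right-hand side is square integrable by (3.4). ∎

## 6. A counterexample without the scaled Jacobian bound

Without (P.2), the Galerkin method can fail to converge, however the knots are placed.

**Example 6.1.** Let $\beta(t)=\frac12t(1-t)$ and
$$F(\zeta)=\big(\zeta_1+\zeta_2\beta(\zeta_1),\ \zeta_2^2\big).$$
This biquadratic map is a homeomorphism of the closed unit square onto itself. Its Jacobian $J=2\zeta_2(1+\zeta_2\beta')$ is positive in the interior. Condition (P.1) holds with $\lambda_1=1$ and $\lambda_2=\zeta_1(1-\zeta_1)+\zeta_2$, but (P.2) fails near $\zeta_2=0$.

Fix $p$, let $W=1$, and take any knot vectors with simple interior knots. For $v\in V_h$,
$$\int_\Omega|\partial_{x_2}v|^2\,dx=\int_{\widehat\Omega}\frac{|(1+\zeta_2\beta')\,\partial_2\widehat v-\beta\,\partial_1\widehat v|^2}{J}\,d\zeta<\infty.$$
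The numerator is piecewise polynomial and $J\sim\zeta_2$. Hence
$$\partial_2\widehat v(\cdot,0)=\beta\,\partial_1\widehat v(\cdot,0).$$
The left-hand side is of class $C^{p-1}$, and $\beta>0$ on $(0,1)$. So the spline $\widehat v(\cdot,0)$ is of class $C^p$, which makes it a single polynomial of degree at most $p$.

The function $u=\cos(\pi x_1)$ solves a homogeneous Neumann problem for $-\Delta+1$ with analytic data. By the trace theorem,
$$\|u-u_h\|_{H^1(\Omega)}\ge c\inf_{\deg P\le p}\|\cos(\pi\,\cdot)-P\|_{L^2(0,1)}>0,$$
independently of the knots.

## 7. Conclusion & Outlook

Graded tensor-product splines attain the optimal order on every admissible rational multipatch domain and on every curved polytope. This holds in any dimension and for all coercive second-order systems with piecewise analytic data. Raising the degree gives exponential convergence, with the Babuška–Guo exponent in two and three dimensions when polar patches are used. The required regularity follows from one group of dilations together with the Meyers estimate.

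Several questions remain open. We assume a Lipschitz domain and analytic data, and we do not prove that every trimmed CAD solid has an admissible parameterization. Example 6.1 shows that (P.2) cannot simply be omitted, but milder violations may still permit optimal rates. Finally, the dilations are only Lipschitz across interfaces, so fourth-order problems will require smoother dilations as well as $C^1$ coupling of the patches.
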